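# Height functions on the Hamming cube with arbitrary step size

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Q_d$ be the Hamming cube on $V=\{0,1\}^d$, and put $N=2^d$. For an integer $k\ge1$ let
$$\mathcal F_k=\{h:V\to\mathbb Z:\ h(0)=0,\ h(v)-h(w)\in\{-k,-k+2,\dots,k\}\text{ whenever }v\sim w\}.$$
Thus $\mathcal F_1$ consists of the rooted homomorphisms $Q_d\to\mathbb Z$, and $\frac12\mathcal F_{2M}$ of the rooted integer $M$-Lipschitz functions. In general, $\mathcal F_k$ is in bijection with the generalized rank functions of Kahn and Lawrenz [KaL]. As $k\to\infty$ with $d$ fixed, $h/k$ for uniform $h$ converges in law to a uniform point of
$$\mathcal P=\{F:V\to\mathbb R:\ F(0)=0,\ |F(v)-F(w)|\le1\text{ whenever }v\sim w\}.$$
Write $\operatorname{osc}h=\max h-\min h$.

### Previous results

* Building on Kahn [Ka], Galvin [G] proved that $|\mathcal F_1|\sim2e\,2^{N/2}$ and that almost every $h\in\mathcal F_1$ takes at most five values. He also found the limiting law of the number of values.
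* Jenssen and Keevash [JK] determined the asymptotic size and typical structure of $\mathcal F_k$ for every **fixed** $k$. I regard the fixed-$k$ cases of the theorems below as known.
* Peled [Pe] proved flatness on high-dimensional tori for $k=1,2$. Dong and Park [DP] proved the five-value theorem on the middle layers of the cube.
* Growing step sizes have been treated on expanders, a class that excludes $Q_d$, with step size at most of order $d/\log d$ [PSY, KLP]. Park's survey [Pa] describes the real-valued problem there as wide open.
* Korsky [Ko] proved $(\frac{\pi^2}6-o(1))\frac Nd\le\log\operatorname{vol}\mathcal P\le(\frac34+o(1))\frac{N\log d}d$.

### New results

The main theorem extends the five-value theorem to all step sizes, with no relation assumed between $k$ and $d$.

**Theorem 1.** As $d\to\infty$, uniformly over all $k\ge1$, a uniformly random $h\in\mathcal F_k$ satisfies
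$$|\operatorname{osc}h-2k|\le2+kd^{-1/12}$$
with probability $1-o(1)$. A uniformly random $F\in\mathcal P$ satisfies $|\operatorname{osc}F-2|\le d^{-1/12}$ with probability $1-o(1)$.

I know of no earlier proof even that $\operatorname{osc}F$ is typically bounded.

The other two theorems extend the enumeration. Put $a=\lfloor k/2\rfloor+1$ and $b=\lceil k/2\rceil+1$. Let $\varsigma=2$ for odd $k$ and $\varsigma=1$ for even $k$, and set
$$\Lambda=N\Big(\frac1a\sum_{j=1}^{b-1}(j/b)^d+\frac1b\sum_{j=1}^{a-1}(j/a)^d\Big).$$

**Theorem 2.** Let $k\le d^{1/5}$ and $\eta=e^{-d/(10k)}$. Then
$$|\mathcal F_k|=\varsigma\,(ab)^{N/2}\exp\big((1+O(\eta))\Lambda\big),$$
and $2k-2\le\operatorname{osc}h\le2k+2$ with probability $1-O(\eta)$. For $k=1$, the number of values has law $3+\mathrm{Bin}(2,1-e^{-1/2})$, up to an error $O(\eta)$.

For $k=1$ we have $\Lambda=1$, and this is exactly Galvin's main theorem.

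**Theorem 3.** We have $\log\operatorname{vol}\mathcal P=(\frac{\pi^2}6+o(1))\frac Nd$. Consequently, if $k/d\to\infty$, then
$$|\mathcal F_k|=(k/2)^{N-1}\exp\Big(\Big(\frac{\pi^2}6+o(1)\Big)\frac Nd\Big).$$

This closes the logarithmic gap in [Ko]. The exponents $1/5$ and $1/12$ are not optimized, and I do not obtain a sharp count when $d^{1/5}<k=O(d)$.

### Method

For large $k$ there are no well-separated ground states. We control long-range fluctuations by an infrared bound for the cube (Lemma 2), amplified by approximate log-concavity. We control local structure by entropy and a chessboard estimate.

Infrared and chessboard estimates originate in [FSS, FILS]. Kahn [Ka] combined entropy with log-concavity for $k=1$. Exposure in a random order is a device of Radhakrishnan [R]; compare also the work of Hadas and Peled [HP] on the hard-core model. The polymer description in Section 3 follows [JK].

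## 2. Notation and tools

Implied constants are absolute and $d$ is large. Write $\Gamma$ for neighbourhoods, $|v|$ for Hamming weight, and $L_j=\{v:|v|=j\}$.

Put $M=k/2$ and work with $f=h/2$. Let $\Omega$ be the set of all $f$ with $f(v)\in\mathbb Z+M|v|$ and $|f(v)-f(w)|\le M$ on edges. Identify $\mathcal F_k$ with $\Omega/\mathbb Z$, and let $\mathbb P$ be the uniform measure on it. The law of the increments of $f$ is invariant under cube automorphisms and under $f\mapsto-f$.

Floors and ceilings of functions at $v$ are taken in $\mathbb Z+M|v|$. The set $\Omega$ is closed under minima and under $\lfloor(f+g)/2\rfloor$ and $\lceil(f+g)/2\rceil$. To see this, add $M|v|$: the constraints become integer bounds on differences of integers.

An *interval* is a set of consecutive points of $\mathbb Z$ or $\mathbb Z+M$. For $I=[x,y]$ with $|I|\le k+1$, the values compatible with all of $I$ form the interval $I^*=[y-M,x+M]$. It has the same centre as $I$, and
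$$I^{**}=I,\qquad |I|+|I^*|=k+2=a+b.$$
In particular, $a|\mathcal F_k|\ge(ab)^{N/2}$.

Let $f^+(z)$ and $f^-(z)$ be the maximum and minimum of $f$ on $\Gamma(z)$. Given the other values, $f(z)$ is uniform on $J_z=[f^+(z)-M,f^-(z)+M]$. Denote the midpoint of $J_z$ by $\mu(z)$.

Write $\bar f_B$ for the mean of $f$ on $B$, and put $\bar f=\bar f_V$ and $X_v=f(v)-\bar f$. For $0\le\beta\le4d/k$, let $\mathbb P_\beta$ have density proportional to $e^{\beta X_0}$ with respect to $\mathbb P$. Since $|X_0|\le dM$ and $\mathbb Ee^{\beta X_0}\ge1$, this density is at most $e^{2d^2}$.

### Cited inequalities

For a nonnegative matrix $W$ and a bipartite graph $G$, put $Z(G,W)=\sum_\sigma\prod_{xy\in E(G)}W(\sigma_x,\sigma_y)$, with edges oriented from the even side to the odd side.

* **(A)** Cubes are weakly norming [H]: for nonnegative matrices $W_e$,
$$\sum_\sigma\prod_{e=xy\in E(Q_n)}W_e(\sigma_x,\sigma_y)\le\prod_eZ(Q_n,W_e)^{1/|E(Q_n)|}.$$
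* **(B)** $Z(Q_n,W)\le Z(K_{n,n},W)^{2^{n-1}/n}$. This is the Galvin–Tetali bound [GT], in the form given by Finner's inequality [F].
* **(C)** If $\phi_1,\dots,\phi_4\ge0$ on $\mathbb Z^n$ satisfy $\phi_1(x)\phi_2(y)\le\phi_3(\lfloor\frac{x+y}2\rfloor)\phi_4(\lceil\frac{x+y}2\rceil)$, then $\sum\phi_1\sum\phi_2\le\sum\phi_3\sum\phi_4$ [KlL].
* **(D)** A vertex set $T$ of a cube spans at most $\frac12|T|\log_2|T|$ edges [B].
* **(E)** A probability density proportional to $e^{-\tau|x|^2}$ on a convex body satisfies $\operatorname{Var}\Psi\le\tau^{-1}\mathbb E|\nabla\Psi|^2$ for Lipschitz $\Psi$ [BL].

### Three lemmas

Given a partition $[d]=D_1\cup\dots\cup D_m$, a *cell* is a subcube with exactly one free direction in each $D_i$. Let $\mathcal C$ be the set of cells. The parities of the coordinates in $D_1,\dots,D_m$ identify each cell with $Q_m$.

**Lemma 1 (chessboard estimate).** If the $\Phi_B\ge0$ are functions of configurations on $Q_m$, invariant under integer shifts, then
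$$\mathbb E\prod_{B\in\mathcal C}\Phi_B(f|_B)\le\prod_{B\in\mathcal C}\Big(\mathbb E\prod_{B'\in\mathcal C}\Phi_B(f|_{B'})\Big)^{1/|\mathcal C|}.$$

*Proof.* First take $f$ uniform in $\{f\in\Omega:|f|\le R\}$. Regard it as a spin configuration on $\{0,1\}^{D_1}$, a spin being the restriction of $f$ to a fibre. Apply (A), where $W_e$ is the compatibility indicator times the factors of the cells lying over $e$. Repeat for $D_2,\dots,D_m$, and let $R\to\infty$. ∎

Let $\chi_S(v)=(-1)^{\sum_{i\in S}v_i}$, $\hat g(S)=N^{-1/2}\sum_vg(v)\chi_S(v)$ and $t_0=\lfloor d/2\rfloor$.

**Lemma 2 (infrared bound).** Let $g$ be either

* $f$ under $\mathbb P$, normalized by $f(0)=0$; or
* $g(v)=\phi(F(v))$ with $\phi$ bounded, where $F$ has an automorphism-invariant density that is a product of vertex and edge factors.

Put $\lambda_t=\mathbb E\hat g(S)^2$ for $|S|=t$, and assume $\lambda_1,\dots,\lambda_d>0$. Then $\lambda_t\le d\lambda_{t_0}$ for $1\le t\le d-1$. Moreover, $\lambda_t=(1+O(d^{-0.4}))\lambda_{t_0}$ for $|t-t_0|\le d^{0.6}$.

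*Proof.* By translation invariance, coefficients of distinct nonempty sets are orthogonal. Fix $T\subseteq\{3,\dots,d\}$ of size $t$, and put
$$y_{ij}=N^{-1/2}\sum_{v:\,(v_1,v_2)=(i,j)}g(v)\chi_T(v).$$
Let $\mathcal H$ be the configuration on $\{v_1=v_2\}$. Given $\mathcal H$, the variables $y_{01}$ and $y_{10}$ are independent and identically distributed. Since $\hat g(T\cup\{1\})-\hat g(T\cup\{2\})=2(y_{01}-y_{10})$, we get
$$\lambda_{t+1}/2=\mathbb E(y_{01}-y_{10})^2=\mathbb E\operatorname{Var}(y_{01}+y_{10}\mid\mathcal H).$$

For every real $\theta$, the variable $\theta\hat g(T)-(1-\theta)\hat g(T\cup\{1,2\})$ differs from $y_{01}+y_{10}$ by an $\mathcal H$-measurable term. For $t\ge1$ this gives
$$\lambda_{t+1}/2\le\theta^2\lambda_t+(1-\theta)^2\lambda_{t+2}.$$
Optimizing over $\theta$ yields $2/\lambda_{t+1}\ge1/\lambda_t+1/\lambda_{t+2}$. For $t=0$, the choice $\theta=0$ gives $\lambda_1\le2\lambda_2$.

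Hence the nonnegative sequence $0,1/\lambda_1,\dots,1/\lambda_d$ is concave. It follows that $\lambda_t/\lambda_{t'}\le\max\{t'/t,(d-t')/(d-t)\}$ for $1\le t,t'\le d-1$, which gives both claims. ∎

For $g=f$, the positivity assumption holds because some two members of $\Omega$ differ at exactly one vertex. Parseval's identity gives $\binom d{t_0}\lambda_{t_0}\le N(dM)^2$. So if $c:V\to\mathbb R$ sums to zero on each parity class, then
$$\mathbb E\langle c,f\rangle^2\le d^4k^2\|c\|_2^2.\tag{1}$$

**Lemma 3 (tail amplification).** Suppose $\sum c=0$ and $\|c\|_1\le2$, and put $q(x)=\mathbb P_\beta(\langle c,f\rangle\ge x)$. If $y\ge1$ and $q(x+y)\le\theta q(x)$ with $\theta\le1$, then $q(x+6jy)\le\theta^j$ for every real $j\ge1$.

*Proof.* Rounding a midpoint changes $\langle c,\cdot\rangle$ by at most $1$. The two rounded midpoints of $f,g$ sum to $f+g$, so the product of the tilting weights is preserved. Thus (C) gives $q(x)q(x+2y'+2)\le q(x+y')^2$ for all $y'$.

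By induction, $q(x+2^i(y+2)-2)\le\theta^{2^i}q(x)$. Choose $i$ with $j\le2^i<2j$. ∎

## 3. Small steps: proof of Theorem 2

Let $k\le d^{1/5}$, $m=\lceil d^{1/4}\rceil$ and $n=d-m$. A *block* is an $m$-dimensional subcube.

A *ground state* assigns intervals $I_v\subset\mathbb Z+M|v|$ with $|I_v|\in\{a,b\}$ and $I_w=I_v^*$ on every edge. Up to integer shifts there are $\varsigma$ ground states, and they are equivalent under the symmetries of the model. A *defect* is a vertex with $f(v)\notin I_v$.

Call a block *good* if, for some ground state,

1. it contains at most $d^3$ defects; and
2. in each facet of the block and for each parity, every value of the corresponding interval occurs on at least $2^m/(16k)$ vertices of that parity.

**Lemma 4.** With probability at least $1-e^{-d^{1.2}}$, all blocks are good for one and the same ground state, which is unique.

*Proof.* Write $Q_d=Q_m\times Q_n$. Apply Lemma 1 with $m$ singleton parts and one part of size $n$. Put the indicator that a fixed block is bad on each of the $n$ cells containing that block. This gives
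$$\mathbb P(\text{the block is bad})\le\mathbb P(\text{all blocks over even vertices of }Q_n\text{ are bad})^{1/2^{n-1}}.$$

Now apply (B), with spins the block configurations bounded by $kd$. Classify configurations on $K_{n,n}$ by the *pattern* $\mathbf I=(I_x)_{x\in Q_m}$, where $I_x$ is the smallest interval containing the $n$ even-side values at $x$. We obtain
$$\mathbb P(\text{the block is bad})\le2\Big(\sum_{\mathbf I}p(\mathbf I)^n\Big)^{1/n},$$
where
$$p(\mathbf I)=(ab)^{-2^m}\,\#\Big\{\text{bad Lipschitz }g\in\prod I_x\Big\}\cdot\#\Big\{\text{Lipschitz }g'\in\prod I_x^*\Big\}.$$

Call an edge $xy$ *mismatched* if $I_y\ne I_x^*$. Call $x$ *irregular* if $|I_x|\notin\{a,b\}$ or $x$ lies on a mismatched edge. Let $q$ be the number of irregular vertices. When $q\ge1$, these vertices and their intervals determine the pattern. So there are at most $d^2(2^md^2)^q$ patterns for each $q\ge0$.

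A vertex of the wrong size has $|I_x||I_x^*|\le ab-1$. On a mismatched edge, independent uniform choices of $g,g'$ violate a constraint with probability at least $(k+1)^{-2}$. Using a maximal matching of mismatched edges, we get
$$p(\mathbf I)\le e^{-q/(8mk^2)}.$$
Since $n/(mk^2)\gg m$, the patterns with $q\ge d^2$ contribute at most $e^{-nd^{1.3}}$ to the sum.

Suppose $q<d^2$, and delete the irregular vertices. By (D), a component of size at most $2^{m-1}$ has at least as many boundary edges as vertices. Hence all but $(m+1)q\le d^3$ vertices lie in one component, on which $\mathbf I$ agrees with a ground state. A function in $\prod I_x$ can then be bad only by failing condition 2. Chernoff's bound gives $p(\mathbf I)\le\exp(-2^m/(Ck))$, so these patterns are negligible.

Take a union bound over the at most $3^d$ blocks. If a facet satisfies condition 2 for one ground state and has at most $d^3$ defects for another, then the intervals of the first lie inside those of the second, so the two coincide. Any two blocks are joined by a chain of blocks sharing facets. ∎

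### Polymers

Fix a ground state $\gamma$. A *polymer* is a set $S$ with prescribed values such that

* $S$ is connected by steps of length at most $2$;
* $S$ meets every block in at most $d^3$ points;
* the values extend to some $f\in\Omega$ whose defect set is exactly $S$.

Its weight $w(S)$ is the number of such extensions divided by $(ab)^{N/2}$. Equivalently,
$$w(S)=\prod_{v\in S}|I_v|^{-1}\prod_{y\in\Gamma(S)\setminus S}(\text{fraction of }I_y\text{ compatible with the values on }S).$$
Two polymers are *compatible* if their distance is at least $3$. Let $\Omega_\gamma$ be the set of $f$ whose defects form a compatible family of polymers. Then $|\Omega_\gamma|=(ab)^{N/2}\Xi$, where $\Xi$ is the sum of $\prod w(S)$ over compatible families.

Partition $Q_d$ into parallel blocks, and apply (D) in each block to the points of $S$ there together with their neighbours in that block. This gives $|S\cup\Gamma(S)|\ge m|S|/(4\log_2d)$, and so
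$$|\Gamma(S)\setminus S|\ge\alpha|S|,\qquad\alpha=d^{0.24}.\tag{2}$$

Thus members of $\Omega_\gamma$ have defect density at most $1/\alpha<1/(16k)$. In particular, they cannot satisfy Lemma 4 with a different ground state. Each class of $\Omega/\mathbb Z$ has at most $3kd$ representatives in $\Omega_\gamma$. Hence
$$|\mathcal F_k|=(1+O(e^{-d}))\,\varsigma|\Omega_\gamma|,$$
and we may compute the law of the range in $\Omega_\gamma$, with error $O(e^{-d})$.

A defect $v$ at distance $j$ from $I_v$ leaves each non-defect neighbour at most a fraction $1-j/|I_v^*|$ of its values. This fraction is at most $\rho:=1-1/b$, and $\frac12\le\rho\le e^{-1/(2k)}$. In particular, the singleton polymers have total weight exactly $\Lambda$, and $\Lambda\ge N\rho^d/a$.

If $v\in S$ and $t=|S|\ge2$, then
$$|\Gamma(S)\setminus(S\cup\Gamma(v))|\ge d/4+\alpha t/2.$$
For $t>d/8$ this follows from (2). For $t\le d/8$, every point of $S$ has at least $d-2t$ private neighbours outside $S$.

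At most $(ed^2)^t(3kd)^t\le d^{4t}$ polymers of size $t$ contain $v$. Therefore, for $\theta\in[\frac14,1]$, the non-singleton polymers containing $v$ with $1-j/|I_v^*|\le\theta$ have total weight at most
$$\sum_{t\ge2}d^{4t}\theta^{d-t}\rho^{d/4}e^{-\alpha t/(4k)}\le\theta^d\rho^{d/4}.\tag{3}$$
Take $\theta=\rho$. It follows that all non-singletons together weigh at most $\eta\Lambda$, and that the polymers incompatible with a given singleton weigh at most $\eta$.

### The count

Multiply the weights in a family $\mathcal A$ of polymers by $\tau\in[0,1]$. Then
$$\frac{\partial}{\partial\tau}\log\Xi=\sum_{S\in\mathcal A}w(S)\Pr\nolimits_\tau(\text{no polymer incompatible with }S\text{ occurs}),$$
and each polymer occurs with probability at most its weight. Taking $\mathcal A$ to be all polymers and integrating gives $\log\Xi=(1+O(\eta))\Lambda$. This proves the counting formula.

For a family $\mathcal A$ of singletons, the same identity gives
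$$\Pr(\text{no member of }\mathcal A\text{ occurs})=e^{-(1+O(\eta))w(\mathcal A)}.\tag{4}$$

### The range

If $j>|I_v^*|/2$, then $1-j/|I_v^*|\le\rho/2$. By (3) and the singleton weights, such a defect occurs anywhere with probability at most $5kN(\rho/2)^d\le\eta$. Otherwise every value lies within $(|I_v|-1+|I_v^*|)/2=(k+1)/2$ of the common centre. Hence $\operatorname{osc}f\le k+1$.

For $k\le2$, condition 2 gives $\operatorname{osc}f\ge1\ge k-1$. For $k\ge3$, take $j=\lceil b/2\rceil-1$ and a parity class whose interval has size $a$. The singletons lying $j$ above that interval have total weight at least $(1+1/b)^d/(2a)\ge d$, and so do those lying $j$ below it. By (4), both kinds occur with probability $1-O(\eta)$. Then $\operatorname{osc}f\ge a-1+2j\ge k-1$.

For $k=1$, non-singletons are absent with probability $1-O(\eta)$. The upward singletons have total weight $\frac12$, as do the downward ones. So (4) gives the stated law. ∎

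## 4. Large steps: structural estimates

In Sections 4 and 5 we assume $k\ge d^{1/5}$ and put
$$u=kd^{-1/5}\ge1,\qquad s=kd^{-0.09},\qquad s'=31s\log^2d.$$

**Lemma 5.** Let $\nu$ be a measure on $\Omega/\mathbb Z$ with entropy at least $\log|\mathcal F_k|-N/d$. For $f\sim\nu$ and an independent uniform oriented edge $(z,w)$,
$$\mathbb E|\mu(z)-\mu(w)|=O(k\log^2d/d),\qquad\mathbb E|f^+(z)-f^-(z)-M|=O(u).$$

*Proof.* Lift $f$ to $\Omega$ by making $f(0)$ independent and uniform on $\{0,\dots,a-1\}$. Put $h_0=\frac12\log(ab)$ and $\ell=M+1$. Then $H(f)\ge Nh_0-N/d$, and each $f(w)$ has at most $2kd$ possible values.

Let $S$ be an independent $p$-random subset of $V$. The chain rule, applied in a random order, gives
$$H(f)=\sum_w\int_0^1\mathbb E_SH\big(f(w)\mid f|_{S\setminus\{w\}}\big)\,dp.$$

Let $R$ be the smallest interval containing the values of $f$ on $(\Gamma(z)\cap S)\setminus\{w\}$. Define $R'$ likewise from $(\Gamma(w)\cap S)\setminus\{z\}$. Put
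$$K=R\cap(R')^*,\qquad K'=R'\cap R^*,$$
taking both empty if $R$ or $R'$ is empty. Reversing the edge exchanges $K$ and $K'$.

We have $D:=2\ell-|K|-|K'|\ge0$. When $K$ and $K'$ are both nonempty, computing their endpoints gives
$$D=|\max R-\min R'-M|+|\max R'-\min R-M|.\tag{5}$$

Rank the neighbours of $z$ by value. If $f(w)\notin R$, then either all neighbours ranked above $w$ or all those ranked below it lie outside $S$. Consequently,
$$\Pr(f(w)\notin K)\le\frac2{pd}+(1-p)^{d-1}\le\frac3{pd}.\tag{6}$$

Put $\sigma=\log(b/a)$ if $b>a$, and $\sigma=1/a$ otherwise. Define
$$\varphi(j)=\sigma(j-\ell)-\frac{(j-a)(j-b)}{2(k+1)^2}.$$
The function $\log j-h_0-\varphi(j)$ is concave on $(0,k+1]$ and vanishes at $a$ and $b$, with a double zero if $a=b$. Hence $\log j\le h_0+\varphi(j)$ for integers $1\le j\le k+1$. Also $\varphi=O(1)$ on $[0,k+1]$.

Bound the conditional entropy of $f(w)$ by its cross-entropy against the measure that spreads mass $1-1/d$ uniformly over $K$ and mass $1/d$ over all possible values. Averaging and using (6), we get
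$$h_0-\frac1d\le h_0+\int_0^1\mathbb E\varphi(|K|)\,dp+\frac2d+O(\log d)\int_0^1\min\Big\{1,\frac3{pd}\Big\}dp.$$
The quantity $-\varphi(|K|)-\varphi(|K'|)$ is $\sigma D$ plus two nonnegative quadratic terms. So for some $p\ge\frac12$,
$$\mathbb ED=O(k\log^2d/d),\qquad\mathbb E(|K|-\ell)^2\le\tfrac14+O(k^2\log^2d/d)=O(u^2).\tag{7}$$

Since $p\ge\frac12$, we can cover $\Gamma(z)\setminus\{w\}$ by two coupled $p$-random subsets. Independently, do the same for $\Gamma(w)\setminus\{z\}$. Apply (5)–(7) to the four resulting pairs. Restoring the omitted neighbours changes each extremum by at most $k/d$ in expectation. Therefore
$$\mathbb E|f^+(z)-f^-(w)-M|=O(k\log^2d/d).\tag{8}$$
This estimate and its reverse give the first claim.

Finally, $f^+(z)-f^-(z)-M\ge|K|-\ell$, so its negative part has mean $O(u)$ by (7). Its own mean is $O(u)$ by (8), since $z$ and $w$ are both uniform. This gives the second claim. ∎

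For a given system of cells, call $\nu$ *nearly uniform* if it satisfies the hypothesis of Lemma 5, and changing $f$ within one cell (staying in $\Omega$) changes $\nu(f)$ by a factor of at most $e^{2/d^2}$.

**Lemma 6.** Let $\psi$ be a shift-invariant function of a cell configuration, with $|\psi|\le1$, and let $\bar\psi$ be its average over all cells. Suppose $\mathbb E_\nu\bar\psi\le\zeta$ for every nearly uniform $\nu$.

Let $\pi$ be a probability vector on $V$ with $\|\pi\|_\infty\le d^{-6}4^{-m}$. Let $\omega$ be the law of a uniform cell through a $\pi$-random vertex. Then
$$\mathbb P\Big(\sum_B\omega_B\psi(f|_B)>\zeta+1/d\Big)\le e^{-d^3}.$$

*Proof.* A given cell meets at most a fraction $4^m/N$ of all cells. So for $0\le\tau\le d^{-2}4^{-m}$, the measure proportional to $e^{\tau N\bar\psi}$ is nearly uniform. Differentiating in $\tau$ shows that $\log\mathbb Ee^{\tau N\bar\psi}\le\tau N\zeta$ in this range.

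Since $\omega_B|\mathcal C|/N\le\|\pi\|_\infty$, Lemma 1 gives $\mathbb E\exp(d^4\sum_B\omega_B\psi(f|_B))\le e^{d^4\zeta}$. Apply Markov's inequality. ∎

Let $A$ be the transition matrix of simple random walk on $Q_d$. Apply Lemma 6 with one part, so that cells are edges, and with $\psi$ equal to $\pm1/k$ times the even-minus-odd increment. For nearly uniform $\nu$ we have $|\mathbb E_\nu(f(z)-\mu(z))|=O(k/d^2)$, so Lemma 5 applies to these increments. Thus, if $\pi$ is supported on one parity class and $\|\pi\|_\infty\le2d^{-7}$, then
$$\mathbb P\big(|\langle\pi-A\pi,f\rangle|>Ck\log^2d/d\big)\le2e^{-d^3}.\tag{9}$$

From now on, $m=\lceil7\log_2d\rceil$, and cells come from a partition into $m$ nearly equal parts.

**Lemma 7.** With $\mathbb P_\beta$-probability at least $1-e^{-d}$, every cell satisfies $|\bar f_B-\bar f|\le s$.

*Proof.* Let $\pi$ be uniform on $B$, let $r=\lceil d^{0.9}\rceil$, and put $U=\langle A^r\pi,f\rangle-\bar f$. Apply (9) to the two normalized parity parts of $A^i\pi$, for each $i<r$. Outside an event of probability at most $4re^{-d^3}$,
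$$|\bar f_B-\bar f-U|\le Crk\log^2d/d\le s/2.\tag{10}$$

The coefficient vector of $U$ sums to zero on each parity class. Its squared norm is at most the $2r$-step return probability, which is at most $(2r-1)!!\,d^{-r}\le(2r/d)^r$. So (1) and Chebyshev's inequality give $\mathbb P(U\ge u)\le e^{-r}/2$. By symmetry, $\mathbb P(U\ge0)\ge\frac12$. Lemma 3 now yields
$$\mathbb P(|U|\ge x)\le2\exp\big(-d^{1.1}x/(6k)\big)\qquad(x\ge6u).\tag{11}$$
Take $x=s/2$ and a union bound over at most $3^d$ cells. Under $\mathbb P$, the conclusion fails with probability at most $\exp(-d^{1.01}/13)$.

For a cell $B\ni0$ we have $X_0\le mM+\bar f_B-\bar f$. Together with (10), (11) and $|X_0|\le dM$, this gives $\mathbb Ee^{2\beta X_0}\le e^{O(d\log d)}$. The Cauchy–Schwarz inequality transfers the failure bound to $\mathbb P_\beta$. ∎

**Lemma 8.** For each $\beta$ and each parity, there is a vertex $z$ of that parity with $m\le|z|\le6m$ and
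$$\mathbb P_\beta(X_z\ge M/2+30s\log^2d)\le d^{-0.01\log^2d}.$$

*Proof.* Let $\nu$ be nearly uniform, $B$ a uniform cell, and $z$ a uniform vertex of $B$ of the given parity. Let $\xi$ be uniform on the real interval $[-M/2,M/2]$. We make three observations.

* Given all other values, the values on one parity class of $B$ have a law within a factor $e^{2/d^2}$ of independent uniform choices from the intervals $J_y$. Hence $\mathbb E_\nu|\bar f_B-\bar\mu_B|=O(k2^{-m/2})$.
* Join two random vertices of $B$ by changing coordinates in order. A step in direction class $D_i$ is a uniform edge of that class. So Lemma 5 gives $\mathbb E_\nu|\mu(z)-\bar\mu_B|=O(mk\log^2d/d)$.
* By the second claim of Lemma 5, $f(z)-\mu(z)$ can be coupled to $\xi$ with mean error $O(u)$.

Thus every $1$-Lipschitz $g:\mathbb R\to[0,s]$ satisfies
$$\mathbb E_\nu g(f(z)-\bar f_B)=\mathbb Eg(\xi)+O(u).\tag{12}$$

Let $\pi$ be uniform on a $3m$-dimensional subcube whose vertices have weights in $[2m,5m]$. Now choose $B$ from the associated law $\omega$, so that $m\le|z|\le6m$. Apply Lemma 6 with $\psi$ equal to $\pm1/k$ times the average over $z$ of $g(f(z)-\bar f_B)$. Since $\mathbb P_\beta$ has density at most $e^{2d^2}$, (12) also holds under $\mathbb P_\beta$ for this choice of $(B,z)$.

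Use $g(x)=\min\{s,(x-M/2)_+\}$ and its translate $g(x+2s)$. Together with Lemma 7, they give, on average over $z$,
$$\mathbb P_\beta(X_z\ge M/2+2s)=O(d^{-0.11}),\qquad\mathbb P_\beta(X_z\ge M/2-3s)\ge d^{-0.09}.$$
So for some $z$, the first probability is at most $d^{-0.01}$ times the second. Apply Lemma 3 with $y=5s$ and $j=\log^2d$. ∎

Taking $\beta=0$ and using symmetry, we get
$$\mathbb P(|X_v|>M/2+s')\le d^{-3}\qquad\text{for every }v.\tag{13}$$

## 5. Proof of Theorem 1

Theorem 2 covers $k\le d^{1/5}$, so we continue to assume $k\ge d^{1/5}$. We first move the bound of Lemma 8 towards the origin.

**Lemma 9.** For $1\le j\le6m$, we have $\mathbb P_\beta(\max_{L_j}f>\max_{L_{j+2}}f+s)\le1/d$.

*Proof.* Normalize $f$ at the all-ones vertex. Put $n_0=\lceil\log^3d\rceil$ and $\Delta=\lfloor s/n_0\rfloor$, and let
$$x_i=\max_{L_{j+2}}f+i\Delta,\qquad W_i=\{w\in L_j:f(w)\ge x_i\}.$$
On the event in question, $W_{n_0}\ne\emptyset$, while $|W_0|\le d^{6m}<2^{n_0}$. So some $i<n_0$ has $|W_{i+1}|\ge|W_i|/2>0$. Fix such an $i$ and fix $n=|W_i|$. Then
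$$\Sigma:=\sum_{w\in L_j}(f(w)-x_i)_+\ge n\Delta/2.$$

Define $c(y)=x_i+M\big||y|-j\big|$, which belongs to $\Omega$, and
$$f'=\min\{f,\lfloor(f+c)/2\rfloor\}\in\Omega.$$
This map halves the excess of $f$ over $c$, rounding down. It changes nothing in layers $j+1$ and beyond, where $f\le c$.

If $|y|<j$ and $f(y)\ge c(y)$, then every upper neighbour of $y$ has the same property. So the number of such vertices at least doubles from one layer to the next, and there are at most $2n$ of them in layers $0,\dots,j$. They can be read off from $f'$, and each has at most two possible original values. Hence the map is at most $4^n$-to-one.

Now compare the marginal probabilities of $f$ and $f'$ off the independent set $L_{j+1}$. The number of completions of $f$ is $\prod_{y\in L_{j+1}}|J_y|$. For these $y$, the map preserves $f^-(y)$ and lowers $f^+(y)$ by at least $(f^+(y)-x_i)_+/2$. Since $|J_y|\le2k$,
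$$\prod_y\frac{|J_y(f)|}{|J_y(f')|}\le\exp\Big(-\frac1{4k}\sum_y(f^+(y)-x_i)_+\Big)\le\exp\Big(-\frac{d-j}{4k(j+1)}\Sigma\Big).$$

It remains to compare the tilting weights. For every $w\in L_j$,
$$f(0)-f'(0)\le(f(0)-c(0))_+\le(f(w)-x_i)_+,$$
so $f(0)-f'(0)\le\Sigma/d$. Completions of $f$ and $f'$ differ on at most $d^{6m+2}$ vertices, so $\beta\bar f$ changes by at most $1$.

The ratio of the two marginal probabilities is therefore at most
$$\exp\Big(1+\frac{4\Sigma}k-\frac{d-j}{4k(j+1)}\Sigma\Big)\le e^{-nd^{0.9}}.$$
Summing $4^ne^{-nd^{0.9}}$ over $i$ and $n$ proves the lemma. ∎

### Upper bound

Take $\beta=2d/(M+1)$. The measure $\mathbb P_\beta$ is invariant under permutations of the coordinates, so Lemma 8 allows a union bound over the whole layer of $z$. Apply Lemma 9 at most $3m$ times for each parity. The event
$$G=\{X_y\le M/2+s'\text{ for all }y\in L_1\cup L_2\}$$
then has $\mathbb P_\beta(G)\ge\frac12$. In other words,
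$$\mathbb Ee^{\beta X_0}\le2\,\mathbb E[e^{\beta X_0};G].\tag{14}$$

Under $\mathbb P$, condition on $f$ off $L_0\cup L_1$. This determines $\bar f$ to within $s$. So we can choose an integer $\theta$, depending only on the conditioning, with
$$\bar f+M/2+s'\le\theta\le\bar f+M/2+2s'.$$

If $G$ is still possible, then $f\le\theta$ on $L_2$. For an integer $i\ge0$, the number of completions with $f(0)=\theta+i$ and $f\le\theta$ on $L_1$ is then $\prod_{y\in L_1}(n_y-i)_+$, for some integers $n_y\le M+1$. Compare $i+\lceil t\rceil$ with $i$ and sum over $i$. For $t\ge0$ this gives
$$\mathbb P(G,\ f(0)\ge\theta+t)\le\Big(1-\frac t{M+1}\Big)_+^d\le(e/2)^de^{-\beta t},$$
where we used $1-x\le\frac12e^{1-2x}$.

Integrate over $0\le t\le M+1$, and use (14) and $e^d=e^{\beta(M+1)/2}$:
$$\mathbb Ee^{\beta X_0}\le2e^{\beta(M/2+2s')}\big(1+2d(e/2)^d\big)\le6d\,2^{-d}e^{\beta(M+1/2+2s')}.$$
Since $\beta s'\ge d^{0.9}$, Markov's inequality gives $\mathbb P(X_0\ge M+3s')=o(2^{-d})$. A union bound over vertices and signs shows that $\operatorname{osc}f\le k+6s'$ with probability $1-o(1)$.

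### Lower bound

Greedily choose $\lfloor N/d^4\rfloor$ *centres* at pairwise distance at least $4$. Let $O$ be the complement of their closed neighbourhoods. Normalize $f$ at a vertex of $O$, and put $\theta=\bar f_O$. Then $|\theta-\bar f|\le s'$ deterministically.

Call a centre *regular* if $|f-\theta|\le M/2+2s'$ at all vertices at distance $1$ or $2$ from it. By (13) and Markov's inequality, at least half the centres are regular with probability $1-O(1/d)$.

Condition on $f|_O$ and on the set of regular centres. The configurations on the closed neighbourhoods are then independent. At a regular centre $v$, the probability that $f(v)=x$ is proportional to
$$\prod_{y\sim v}\frac{|I_y\cap[x-M,x+M]|}{|I_y|}.$$
Here each $I_y$ is an interval containing all lattice points within $M/2-2s'$ of $\theta$, and none farther than $M/2+2s'$ from $\theta$.

At most $2k$ values of $x$ are possible. For $x-\theta\in[M-9s',M-8s']$, each factor is at least
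$$\frac{M/2+5s'}{M+5s'}\ge\frac12\Big(1+\frac{s'}k\Big).$$
So $f(v)\ge\theta+M-9s'$ has conditional probability at least $\frac{s'}{4k}2^{-d}(1+s'/k)^d\ge d^5/N$.

With probability $1-o(1)$, some regular centre achieves this. Likewise, some regular centre has $f(v)\le\theta-M+9s'$. Thus $\operatorname{osc}f\ge k-18s'$.

Since $h=2f$ and $36s'\le kd^{-1/12}$, the first statement of Theorem 1 follows. The second follows on letting $k\to\infty$ with $d$ fixed. ∎

## 6. The volume: proof of Theorem 3

Rounding $M$-Lipschitz functions down to the lattice, and attaching a unit cube to each lattice point, give
$$M^{N-1}\operatorname{vol}\mathcal P\le|\mathcal F_k|\le(M+1)^{N-1}\operatorname{vol}\mathcal P.$$
So it suffices to prove the volume estimate.

### Confining the function

Put $\varepsilon=d^{-1/12}$ and let $k\to\infty$ in (13). On at least half of $\mathcal P$, at most $2N/d^3$ vertices have $|F(v)-\bar F|>\frac12+\varepsilon$. The translates of these functions with mean in $[0,\varepsilon]$ have $N$-dimensional volume at least $\frac\varepsilon2\operatorname{vol}\mathcal P$.

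Apply to every value the continuous increasing map that is the identity on $[-\frac12-2\varepsilon,\frac12+2\varepsilon]$ and has slope $d^{-2}$ elsewhere. On the set above, its Jacobian is at least $e^{-N/d^2}$. The image lies in the convex set $\mathcal W$ of $1$-Lipschitz functions with $|F|\le\frac12+3\varepsilon$. Hence
$$\log\operatorname{vol}\mathcal P\le\log Z+O(N/d^2),\qquad Z=\int_{\mathcal W}e^{-d^{-2}\sum_vF(v)^2}\,dF.$$

Let $F$ now have the corresponding probability density. Let $\varrho$ be the density of a single value, which is symmetric, and put
$$\kappa(x)=\Pr(F^-(z)\le x<F^+(z)).$$
Then $\int\kappa=\mathbb E(F^+(z)-F^-(z))$.

The differential entropy of $F$ is at least $\log Z$. Exposing the even vertices first, and using $\log y\le y-1$ twice, gives
$$\frac2N\log Z\le-\int\varrho\log\varrho+\mathbb E\log\big(2-F^+(z)+F^-(z)\big)\le\int(-\varrho\log\varrho+\varrho-\kappa)\le-\int\varrho\log\kappa.\tag{15}$$

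### Estimating $\kappa$

Fix $x\ge0$ and put $p=\Pr(F(w)>x)\le\frac12$. Let $p_w$ be the conditional probability that $F(w)>x$, given all other values.

The conditional law of $F(w)$ is nearly uniform on an interval whose endpoints are within $3\varepsilon$ of $\pm\frac12$. Hence $|p_w-p|=O(\varepsilon)$, and $p_w$ is $O(1)$-Lipschitz in each neighbouring value. Using two neighbours $w,w'$ of $z$, we always have
$$\kappa(x)\ge\mathbb E\,p_w(1-p_{w'})\ge p/3.\tag{16}$$

Suppose now that $p\ge d^{-2}$, and apply Lemma 2 to $g(v)=\mathbf 1[F(v)>x]-p$. Its positivity assumption holds because $\mathbb Ep_w(1-p_w)>0$.

By conditional independence and (E), the sum of $g$ over a parity class has variance $O(d^4N)$. Thus $\lambda_0,\lambda_d=O(d^4)$. Also $p(1-p)=N^{-1}\sum_S\lambda_{|S|}$. Lemma 2 and binomial tail bounds therefore give
$$\operatorname{Var}\sum_{w\sim z}g(w)=\frac1N\sum_S(d-2|S|)^2\lambda_{|S|}\le(1+O(d^{-0.4}))\,dp(1-p).$$

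Put $Y=\sum_{w\sim z}p_w$, so that $\mathbb EY=dp$. Given the parity class of $z$, the sum $\sum_{w\sim z}g(w)$ has mean $Y-dp$. Its expected conditional variance is $dp(1-p)-d\operatorname{Var}p_w$. Moreover, $\operatorname{Var}p_w\le O(\varepsilon)\mathbb E|p_w-p|=O(\varepsilon p)$. By the law of total variance,
$$\operatorname{Var}Y=O(\varepsilon dp).$$

For $y,t\ge0$ we have $e^{-y}\le e^{-t}-e^{-t}(y-t)+C(y-t)^2/(1+t)^2$. It follows that
$$\Pr(F^+(z)\le x)\le\mathbb Ee^{-Y}\le e^{-dp}+O\Big(\frac{\varepsilon dp}{(1+dp)^2}\Big).$$
Also $\Pr(F^-(z)>x)\le(2/3)^d$. Since $1-e^{-t}\ge t/(1+t)$, we conclude that
$$\kappa(x)\ge(1-e^{-dp})\Big(1-\frac{C\varepsilon}{1+dp}\Big).\tag{17}$$

Change variables from $x$ to $p$ in (15), using symmetry. Apply (16) when $p<d^{-2}$ and (17) otherwise. This gives
$$\frac{\log Z}N\le\frac1d\int_0^\infty-\log(1-e^{-t})\,dt+O\Big(\frac{\varepsilon\log d}d\Big)=\frac{\pi^2/6+o(1)}d.$$

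### Lower bound

The lower bound is due to Korsky [Ko]; here is a short version of his construction. Give the even vertices independent values whose quantile function has derivative
$$q(t)=\min\{d,\ (1-t^d-(1-t)^d)^{-1}\},\qquad 0<t<1.$$
Their support has length $1+O(\log d/d)$, and each has entropy $\int_0^1\log q=(\pi^2/3+o(1))/d$.

The range $R$ of $d$ such values has $\mathbb ER=\int_0^1q(t)(1-t^d-(1-t)^d)\,dt\le1$. Since $q\ge1$, $R$ dominates the range of $d$ uniform points of $[0,1]$. Hence $\mathbb E(1-R)^2=O(\log^2d/d^2)$, and so $\mathbb E\log(2-R)\ge-o(1/d)$.

Choose the odd values uniformly from their allowed intervals. The resulting random function has entropy at least $(\pi^2/6-o(1))N/d$, and its support has volume at most $2\operatorname{vol}\mathcal P$. ∎
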